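\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}
\numberwithin{equation}{section}

\begin{document}
\title{Pure-cycle Hurwitz spaces with a simple branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider pure-cycle covers of the projective line of arbitrary genus and
degree. We prove that two simple branch points make the Hurwitz space of
primitive covers irreducible, and that one is enough if at most one point is
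totally ramified or if the degree is prime. Liu and Osserman had treated
genus $0$ and, conditionally, genus $g$ with $3g$ simple branch points. We
deduce that the whole Hurwitz space is irreducible once there are $2g+1$
simple branch points, a bound which is sharp in every positive genus.
\end{abstract}

\maketitle

\section{Introduction}

A cover of $\PP^1$ is \emph{pure-cycle} if each of its fibers contains at
most one ramification point. Liu and Osserman \cite[Thm.\ 1.2]{lo} proved
that pure-cycle Hurwitz spaces of genus $0$ are irreducible. In terms of
group theory, the corresponding tuples of cycles form one orbit under the
pure braid group. The purpose of this paper is to carry their theorem to
every genus and every degree, at the price of one or two simple branch
points.

Some price has to be paid. Fried \cite{fr} showed that covers of degree at
least $5$ and positive genus whose branch cycles are all $3$-cycles form two
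components, although they all have alternating monodromy. Moreover, covers
which factor through an intermediate curve can form components of their own.
The best one can hope for in terms of simple branch points is therefore that
a single one makes the locus of primitive covers irreducible.

To be precise, fix $d\geq 2$, $g\geq 0$ and $\vec e=(e_1,\dots,e_r)$ with
$2\leq e_i\leq d$ and $\sum_i(e_i-1)=2d-2+2g$. Let $\cH(d,r,g,\vec e)$ be the
space of connected covers of $\PP^1$ of degree $d$ with $r$ ordered branch
points, the monodromy at the $i$th being an $e_i$-cycle. Let
$\cH^{\rm prim}(d,r,g,\vec e)$ be the union of the components whose covers
have primitive monodromy group. If some $e_i=2$, this group is then $S_d$.
Our main result is the following.

\begin{thm}\label{main}
Suppose that $e_1=2$, and that at least one of the following holds:
\begin{itemize}
\item[(a)] at most one of the $e_i$ is equal to $d$;
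\item[(b)] $e_2=2$;
\item[(c)] $d$ is prime.
\end{itemize}
Then $\cH^{\rm prim}(d,r,g,\vec e)$ is non-empty and irreducible.
Equivalently, the Hurwitz factorizations for $(d,r,g,\vec e)$ which generate
$S_d$ form a single pure braid orbit.
\end{thm}

Ciliberto, Knutsen and Torelli \cite{ckt2} recently determined when there are
imprimitive components, and constructed a primitive one in many cases.
Together with their criterion, the theorem gives:

\begin{cor}\label{whole}
Under the hypotheses of Theorem \ref{main}, the space $\cH(d,r,g,\vec e)$ is
reducible if and only if $d$ has a divisor $m$, with $1<m<d$, such that every
$e_i>m$ is divisible by $m$ and $\sum_{e_i>m}(e_i/m-1)$ is even and at least
$2d/m-2$.

Every pure-cycle Hurwitz space of genus $g\geq1$ with at least $2g+1$ simple
branch points is irreducible. For each $g\geq 1$ this fails with $2g$ in
place of $2g+1$.
\end{cor}

For comparison, \cite[Thm.\ 5.5]{lo} gives irreducibility with $3g$ simple
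branch points, conditionally on every component dominating a moduli space of
pointed curves. Corollary \ref{whole} removes the condition. Mullane
\cite{mu} proved irreducibility unconditionally with $3g+d-1$ simple branch
points; he also allows one fiber of arbitrary type, which we do not. Covers
with only one non-simple fiber were treated by Kluitmann \cite{kl} and
Natanzon \cite{na}, and those with two by Wajnryb \cite{wa}. In Theorem
\ref{main} the number of simple branch points required depends on none of
$d$, $g$ and $r$. We do fall short of the best possible statement in one
case: if $d$ is composite and two or more points are totally ramified, we
need two simple branch points, and we do not know whether one suffices.

As in \cite{lo}, we prove case (a) by reducing to four branch points.
However, the reduction uses braid moves instead of limit linear series. We
show that every primitive component admits a degeneration in which two cycles
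merge into one. Degenerations of this shape are the ones used in \cite{ckt2}
to construct a primitive component. The four-point case is proved by
splitting off handles one at a time, in the spirit of Kontsevich and Zorich
\cite{kz}. Covers with two totally ramified points require a different
argument, given in \S\ref{s:total}, which in case (b) uses Muzychuk's
classification of rational Schur rings over cyclic groups \cite{muz}.

\section{Notation and terminology}

We work over $\CC$. Permutations act on the right, on a finite set of
{\bf letters}, and $\sigma^h=h^{-1}\sigma h$. We write $S_d=\Sym(X)$. A
{\bf cycle} is a permutation with exactly one non-trivial orbit, and we often
regard it as a cyclic word. Fixed letters are counted among the orbits. If
$\sigma$ is a cycle which moves $y$ and fixes $x$, then $(x\,y)\sigma$ is
$\sigma$ with $x$ inserted just after $y$, and $\sigma(x\,y)$ is $\sigma$ with
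$x$ inserted just before $y$. A transposition {\bf crosses} a set if exactly
one of its two letters lies in that set.

A {\bf Hurwitz factorization} for $(d,r,g,\vec e)$ is a tuple of cycles of
lengths $e_1,\dots,e_r$ which has product $1$ and generates a transitive
subgroup of $S_d$. The components of $\cH(d,r,g,\vec e)$ correspond to the
pure braid orbits of Hurwitz factorizations, taken up to simultaneous
conjugation; see \cite[\S2]{lo}.

It is convenient to use all braids, and to attach to each entry of a tuple a
label which travels with it. Two tuples are {\bf equivalent} if they are
related by the moves $(\sigma,\sigma')\mapsto(\sigma',\sigma^{\sigma'})$ on
adjacent entries and their inverses. If the labels end in their original
order, the braid used is pure. A {\bf segment} is a sequence of consecutive
entries. Two adjacent segments can be interchanged so that either one is
unchanged, the other being conjugated. We use the following standard facts.

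\begin{itemize}
\item[(B1)] A segment can be conjugated by any power of its product. We call
this {\bf twisting} the segment.
\item[(B2)] Suppose that we {\bf contract} a segment, that is, replace it by
its product. Any braid on the contracted tuple lifts to the original tuple.
The lift conjugates the segment by an element depending only on the braid and
the contracted tuple.
\item[(B3)] A segment with product $1$ can be moved anywhere, and conjugated
by any element of the group generated by the other entries, without changing
those entries.
\item[(B4)] Suppose that two tuples with product $1$ are equivalent up to
conjugation, and have the same label in the first (or last) position. Then
they remain equivalent up to conjugation when that entry is omitted.
\end{itemize}
The last holds because the stabilizer of a puncture in the mapping class
group of a punctured sphere is generated by the half twists of the other
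punctures.

We also need two existence theorems. Consider a list of cycle types in $S_d$
whose total index is even and at least $2d-2$, where the index of a
permutation is $d$ minus its number of orbits. There is a transitive tuple of
these types with product $1$ in each of the following cases:
\begin{itemize}
\item[(E1)] all the types are cycles (\cite[Cor.\ F]{cfg}; see also
\cite[Thm.\ 0.1]{ckt1});
\item[(E2)] one of the types is a $d$-cycle \cite[Prop.\ 5.2]{eks}.
\end{itemize}
In particular, every even permutation is a product of two $d$-cycles.

\begin{lem}\label{gen}
\begin{itemize}
\item[(i)] Let $\sigma$ be a cycle, and $\tau$ a transposition which crosses
$\supp\sigma$ or exchanges two consecutive letters of $\sigma$. Then
$\langle\sigma,\tau\rangle=\Sym(\supp\sigma\cup\supp\tau)$.
\item[(ii)] A primitive group on $\Omega$ and a transposition $\tau$ moving a
letter of $\Omega$ generate $\Sym(\Omega\cup\supp\tau)$.
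\item[(iii)] A transitive group which is generated by cycles of length at
most $e$, and contains $\Sym(S)$ for some set with $|S|>e$, is the full
symmetric group.
\item[(iv)] If a cycle preserves a system of blocks, then either its support
lies in one block, or its support is a union of blocks, which are the orbits
of a power of the cycle.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) are classical. For (iii), take $S$ maximal. A generator
whose support meets $S$ also fixes a letter of $S$, so by (i) and maximality
its support lies in $S$. Hence $S$ is invariant. For (iv), the cycle permutes
transitively the blocks meeting its support. If there are at least two of
them, none can contain a fixed letter.
\end{proof}

The next lemma is our tool for steering a transposition. It is an algebraic
form of the familiar fact that the meridians along embedded arcs generate the
kernel of the map on fundamental groups given by filling in a puncture.

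\begin{lem}\label{steer}
Let $(B,\sigma_1,\dots,\sigma_k)$ be a tuple beginning with a segment $B$, and
let $S$ be a set of letters. Suppose that $\langle B\rangle^h$ fails to
preserve $S$ for some $h\in\langle\sigma_1,\dots,\sigma_k\rangle$. Then a pure
braid takes the tuple to $(B',\sigma'_1,\dots,\sigma'_k)$, where $B'$ is a
conjugate of $B$ and $\langle B'\rangle$ does not preserve $S$.
\end{lem}

The groups $\langle B\rangle^h$ generate the normal closure of
$\langle B\rangle$. The hypothesis thus holds whenever the tuple generates
$\Sym(\Omega)$, the segment contains a transposition, and
$\emptyset\neq S\subsetneq\Omega$.

\begin{proof}
Let $\cO$ be the set of tuples in the pure braid orbit which begin with a
conjugate of $B$, and let $N$ be the group generated by all these initial
segments. We claim that $\langle B\rangle^{w(\sigma)}\subseteq N$ for every
$(B,\sigma)\in\cO$ and every word $w$ in the $\sigma_j^{-1}$. Since our groups
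are finite, this implies the lemma.

Assume the claim for words of length at most $\ell$. Fix $i$, and let $b$ be
the product of $B$. Move $B$ unchanged past $\sigma_1,\dots,\sigma_i$. The
other entries become $\sigma''_j=b\sigma_jb^{-1}$ for $j\leq i$, and
$\sigma''_j=\sigma_j$ for $j>i$. Move $B$ back past $\sigma''_i$, leaving the
latter unchanged. This replaces $B$ by a conjugate $B'$, with product $b'$,
such that
$$\langle B'\rangle^b=\langle B\rangle^{\sigma_i^{-1}}.$$
Finally move $B'$ unchanged to the front, to obtain $(B',\sigma')\in\cO$.

Let $w$ have length $\ell$. Then $w(\sigma'')$ is obtained from $w(\sigma)$ by
inserting factors $b^{\pm1}$. The conjugates of $b$ by final subwords of
$w(\sigma)$ lie in $N$ by induction, so $w(\sigma'')$ and $bw(\sigma)$ both
lie in $w(\sigma)N$. In the same way, using $b'$, we have
$w(\sigma'')\in w(\sigma')N$. Therefore $bw(\sigma)\in w(\sigma')N$, and
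$\langle B\rangle^{\sigma_i^{-1}w(\sigma)}=\langle B'\rangle^{bw(\sigma)}$
lies in $N$ by induction.
\end{proof}

\section{Reduction to four points}\label{s:red}

In this section we prove the irreducibility assertion in case (a) of Theorem
\ref{main}, assuming a result on triples which is proved in \S\ref{s:four}.
Non-emptiness is left to \S\ref{s:loose}.

Consider a triple consisting, in any order, of an $a$-cycle $\alpha$, a
$b$-cycle $\beta$ and a transposition $\tau$. Let $\Omega$ be the union of
their supports and $\rho$ their product. The triple is {\bf good} if it
generates $\Sym(\Omega)$ and $a,b<|\Omega|$. The orbits of $\rho$ in $\Omega$
are its {\bf faces}. A transposition $\tau'$ is an {\bf exit} if the triple is
equivalent to some $(\alpha',\beta',\tau')$ with
$\langle\alpha',\beta'\rangle$ primitive on $\Omega$. By Lemma \ref{gen}, such
a triple stays good if $\tau'$ is replaced by any transposition moving a
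letter of $\Omega$. Distinct faces $F,G$ are {\bf linked} if $(u\,v)$ is an
exit for all $u\in F$ and $v\in G$.

\begin{prop}\label{four}
For a good triple, the following hold.
\begin{itemize}
\item[(i)] There are at most $a+b+1-|\Omega|$ faces, and $\rho\neq1$.
\item[(ii)] If $\rho$ is a cycle, then all good triples with the same
$a,b,\Omega,\rho$ are equivalent, and $\supp\rho$ is linked to every other
face.
\item[(iii)] If $\rho$ is not a cycle, then there are linked faces $F,G$, each
with at least two letters, such that either $F\cup G=\Omega$ or one of them is
linked to a third face.
\end{itemize}
\end{prop}

We show by induction on $r$, for all degrees at once, that under hypothesis
(a) any two Hurwitz factorizations generating $S_d$ are equivalent up to
conjugation. The case $r=2$ does not occur. If $r=3$, then $S_d$ is generated
by the transposition and a cycle of length less than $d$. The cycle has
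length $d-1$, the transposition crosses its support, and such a pair is unique
up to conjugation. We may therefore work in the following setting.

\begin{sit}
We have $r\geq4$, and $\tau$ is the entry with label $1$. If no entry is a
$d$-cycle, then $\alpha,\beta$ are two shortest entries other than $\tau$. If
there is a $d$-cycle, then $\alpha,\beta$ are two entries other than $\tau$
and the $d$-cycle, chosen with $a+b$ even when $r\geq5$. The labels of
$\alpha,\beta$ are fixed once and for all, and the remaining entries are
$\sigma_1,\dots,\sigma_k$.
\end{sit}

\begin{lem}\label{start}
Every Hurwitz factorization generating $S_d$ is equivalent to one in which
$\alpha,\beta,\tau$ come first and form a good triple.
\end{lem}

\begin{proof}
Put $\alpha$ first and $\tau$ second. The entries after $\alpha$ generate
$S_d$, so by Lemma \ref{steer} we may assume that $\tau$ crosses
$\supp\alpha$. The segment $B=(\alpha,\tau)$ then generates a symmetric group
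on $a+1$ letters. Now put $\beta$ in front of $B$, and apply Lemma \ref{steer}
to $B$ and the entries after it, with $S=\supp\beta$. Then $\langle B\rangle$
contains a transposition crossing $\supp\beta$, and the triple is good by
Lemma \ref{gen}(i).
\end{proof}

If $r=4$, then $\Omega=X$ and $\rho=\sigma_1^{-1}$, so Proposition
\ref{four}(ii) finishes the proof. From now on $r\geq5$. Among the tuples as
in Lemma \ref{start} in a given equivalence class, consider those for which
$\rho$ has the fewest orbits on $X$. We call such a tuple {\bf extremal} if,
subject to this, $|\Omega|$ is as large as possible. Write
$H=\langle\sigma_1,\dots,\sigma_k\rangle$. Since $\rho\in H$, each face lies
in one $H$-orbit.

\begin{lem}\label{extremal}
Let $F,G$ be linked faces of an extremal tuple.
\begin{itemize}
\item[(i)] If they lie in different $H$-orbits, then each is an $H$-orbit.
\item[(ii)] If they lie in the same $H$-orbit, then neither is linked to a
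third face. If moreover $F\cup G=\Omega$, then $\Omega=X$.
\end{itemize}
\end{lem}

\begin{proof}
Take the triple in the form $(\alpha,\beta,\tau)$ given by an exit
$\tau=(u\,v)$, with $u\in F$ and $v\in G$. The orbits of
$\alpha\beta=\rho\tau$ in $\Omega$ are $F\cup G$ and the remaining faces.
Suppose that $\tau^h$ crosses one of them, for some $h\in H$. Lemma
\ref{steer}, applied to $(\tau,\sigma_1,\dots,\sigma_k)$, then replaces $\tau$
by a transposition crossing that orbit. The new triple is good, and its
product has two orbits fewer than $\rho$, which is impossible. Since $u$ and
$v$ are arbitrary, we conclude:
\begin{itemize}
\item[$(*)$] for $h\in H$, if $(F\cup G)h$ meets $F\cup G$ or one of the
remaining faces, then it is contained in that set.
\end{itemize}

Being generated by cycles, $H$ is the direct product of the groups it induces
on its orbits. In case (i), if $F$ were not a whole orbit, some $h$ would move
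a letter of $F$ out of $F\cup G$ while fixing $G$, contrary to $(*)$. The same
applies to $G$.

In case (ii), suppose that $G$, say, is linked to a third face $K$. Choose $h$
taking a letter of $G$ into $F$. By $(*)$ we have $(F\cup G)h=F\cup G$, and by
$(*)$ for $G,K$ we have $(G\cup K)h\subseteq F$. This gives
$K\subseteq F\cup G$, a contradiction. Finally, if $F\cup G=\Omega$, then
$(*)$ shows that the translates of $\Omega$ under $H$ form a system of blocks
for $\langle H,\Sym(\Omega)\rangle=S_d$, so $\Omega=X$.
\end{proof}

\begin{lem}\label{forms}
Each equivalence class contains an extremal tuple of one of these forms:
\begin{itemize}
\item[(I)] $\rho$ is a cycle with support $\Omega$, and
$|\Omega|=\min\{a+b,d\}$;
\item[(II)] $\rho$ is a $(d-1)$-cycle, $\Omega=X$, and $H$ is transitive.
\end{itemize}
The form is (II) if $a+b>d$ and $a+b\not\equiv d\pmod 2$, and (I) otherwise.
\end{lem}

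\begin{proof}
If $\rho$ is a cycle, its length is congruent to $a+b$ modulo $2$. Together
with Proposition \ref{four}(i), this gives the last assertion. Now take any
extremal tuple.

Suppose first that $\Omega$ is a single face, so that $n=|\Omega|$ is at most
$a+b$. Assume that $n<\min\{a+b,d\}$. Then $n\leq a+b-2$, so by (E1) there are
cycles of lengths $a,b$ acting transitively on $\Omega$ whose product is an
$(n-1)$-cycle. They generate a doubly transitive group. By Proposition
\ref{four}(ii), we may assume that our triple is $(\alpha,\beta,\tau)$ with
$\alpha,\beta$ of this kind. The group $\langle\tau,H\rangle$ contains
$\langle\tau,\alpha\beta\rangle=\Sym(\Omega)$, and so is $S_d$. By Lemma
\ref{steer} we can replace $\tau$ by a transposition crossing $\Omega$. This
enlarges $\Omega$ without changing the number of orbits of $\rho$, contrary to
extremality. The tuple therefore has form (I).

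Suppose now that there are at least two faces. If $\rho$ is not a cycle, take
$F,G$ as in Proposition \ref{four}(iii). If they were in different $H$-orbits,
there would be no $d$-cycle, and by Lemma \ref{extremal} each of them would
contain the support of some $\sigma_i$. As $\alpha,\beta$ are then shortest,
we would have $|\Omega|\geq a+b$, contrary to Proposition \ref{four}(i). So
they are in the same orbit, and $F\cup G=\Omega=X$ by Lemma \ref{extremal}.

If $\rho$ is a cycle, let $F$ be its support. If a second face lies in the
$H$-orbit of $F$, then Proposition \ref{four}(ii) and Lemma \ref{extremal}
show that the tuple has form (II). Otherwise all the faces are $H$-orbits, so
that $\Omega=X$, and we let $G$ be any face other than $F$.

It remains to treat the case in which $\Omega=X$ and there are linked faces
$F,G$ such that $H$ acts trivially outside $Y=F\cup G$. Here either $Y=X$ or
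$H$ fixes $G$ pointwise. For any exit $\tau$ joining $F$ to $G$, the product
$\rho_0=\alpha\beta=\rho\tau$ is a cycle with support $Y$.

If some $\sigma_i$ is a $d$-cycle, then $Y=X$, and we may assume $i=1$. Choose
$u\in F$ with $v=u\sigma_1\in G$, and use the exit $\tau=(u\,v)$. Then
$\tau\sigma_1$ is a $(d-1)$-cycle fixing $v$. By twisting $(\tau,\sigma_1)$ we
can replace $\tau$ by $(v\ v\rho_0)$, which gives an extremal tuple of form
(II).

If there is no $d$-cycle, then no $\sigma_i$ has support $Y$. Choose an exit
$\tau$ joining $F$ to $G$ which crosses the support of a longest $\sigma_i$.
By Lemma \ref{gen}, the tuple $(\rho_0,\tau,\sigma_1,\dots,\sigma_k)$
generates $\Sym(Y)$, so the induction hypothesis applies to it. The total
index of the $\sigma_i$ is at least $a+b-2$, which is at least $d-1$ by
Proposition \ref{four}(i). It is also congruent to $|Y|$ modulo $2$, and hence
is at least $|Y|$. By (E1), there is thus a Hurwitz factorization with the
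same lengths in which the $\sigma_i$ are transitive on $Y$ and $\rho_0\tau$ is
a cycle of length $|Y|-1$; it generates $\Sym(Y)$. By induction and (B4), we
can achieve these two properties by braiding only
$(\tau,\sigma_1,\dots,\sigma_k)$. The new tuple is extremal, $\rho$ is a
cycle, and a second face lies in the $H$-orbit of its support. As we saw
above, it has form (II).
\end{proof}

\begin{proof}[Proof of irreducibility in case (a)]
Let $T,T'$ be two tuples of the form given by Lemma \ref{forms}. In each of
them we put the triple in the shape $(\alpha,\beta,\tau)$, with
$\rho_0=\alpha\beta$ as follows.
\begin{itemize}
\item[(1)] In form (I), $\langle\alpha,\beta\rangle$ fixes one letter $x$ of
$\Omega$, and $\rho_0$ is a cycle with support $\Omega\setminus\{x\}$.
\item[(2)] In form (II), when no entry is a $d$-cycle,
$\langle\alpha,\beta\rangle$ is primitive on $X$ and $\rho_0$ is a $d$-cycle.
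\item[(3)] In form (II), when some entry is a $d$-cycle,
$\langle\alpha,\beta\rangle$ fixes a letter $x$ and is transitive on the
others, and $\rho_0$ is a $(d-2)$-cycle. Here $d$ is odd, because $a+b$ is
even.
\end{itemize}
Shapes (1) and (3) are possible by (E1) and Proposition \ref{four}(ii), and
shape (2) is given by an exit. If $d=3$, then (3) means that $\alpha=\beta$
and $\rho_0=1$. In that case we omit $\alpha,\beta$, apply induction to the
other entries, and finish with (B3).

In all other cases, contract $(\alpha,\beta)$. The contracted tuple has at
most one $d$-cycle. It generates $S_d$, because
$\langle\rho_0,\tau\rangle=\Sym(\Omega)$ in form (I) and $H$ is doubly
transitive in form (II). By induction and (B2), we may braid and conjugate
$T'$ so that it has the same contraction as $T$. This only conjugates the
segment $(\alpha,\beta)$ of $T'$. Suppose that $\langle\alpha,\beta\rangle$
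now has the same support in $T$ and $T'$. Then both triples are good, with the
same $\Omega$ and the same product, which is a cycle, and Proposition
\ref{four}(ii) shows that $T$ and $T'$ are equivalent. The supports agree
automatically in cases (1) and (2).

In case (3), with $d\geq5$, let $x,z$ be the fixed letters of $\rho_0$. The
support in $T'$ is $X\setminus\{x\}$ or $X\setminus\{z\}$. It therefore
suffices to find a braid which fixes the contracted tuple, and whose lift
conjugates $(\alpha,\beta)$ by a permutation exchanging $x$ and $z$. Since
$\rho_0(x\,z)$ has the same index as $\rho$, (E2) gives a Hurwitz
factorization $(\rho_0,(x\,z),\sigma_1^*,\dots,\sigma_k^*)$ with the same
lengths as the contracted tuple. By Lemma \ref{gen}(iv), the size of a
non-trivial block for it would divide both $d-2$ and $d$. As $d$ is odd, it
generates $S_d$. By induction, some braid takes the contracted tuple to a
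conjugate of this one. Apply that braid, twist the first two entries once, and
undo the braid. The two entries commute, so the twist fixes the contracted
tuple, while their product exchanges the two fixed letters of the first entry.
This is the required braid.
\end{proof}

\section{The case of four points}\label{s:four}

We now prove Proposition \ref{four}. Fix $a,b,\Omega$ and $\rho$ coming from a
good triple, and put $n=|\Omega|$.

By a {\bf pair} we mean two cycles $(A,C)$ with $AC^{-1}=\rho$, of lengths
$(a+1,b)$ or $(a,b+1)$, whose supports meet and cover $\Omega$. We call $A$
{\bf long} in the first case, and $C$ in the second. Deleting a letter from
the long cycle factors it as a transposition times a shorter cycle, in either
order. This turns $(A,C^{-1})$ into a good triple. By twisting, its
equivalence class does not depend on the choices, so we may speak of
equivalence of pairs. Conversely, every good triple is equivalent to one
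coming from a pair: apply Lemma \ref{steer} to the last three entries of
$(\alpha,\tau,\beta,\rho^{-1})$ with $S=\supp\alpha$, and use (B4).

A letter occurring in both $A$ and $C$ is an {\bf edge}. The other letters are
{\bf $A$-leaves} or {\bf $C$-leaves}, according to the cycle in which they
occur. There are $a+b+1-n$ edges, and the long cycle has at least one leaf.
Deleting all leaves from $A$ and $C$ gives the {\bf edge words}. Suppose that
$A$ contains the subword $y\,x_1\cdots x_i\,y'$ and $C$ contains
$y''z_j\cdots z_1\,y'$, where $y,y',y''$ are edges and the other letters are
leaves. Then $\rho$ acts by
\begin{equation}\label{gap}
y\to x_1\to\dots\to x_i\to z_1\to\dots\to z_j\to y''.
\end{equation}
We call these $i+j$ leaves the {\bf gap} after $y$. Every leaf lies in a gap,
so every face contains an edge, and Proposition \ref{four}(i) follows. Given
$\rho$, a pair is determined by its edge words and the number of $A$-leaves in
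each gap. These numbers are constrained only by their sum and the sizes of the
gaps. A letter $z\in\Omega$ fixed by $\rho$ is an edge with $zA=zC$, and we
call it a {\bf bigon}.

For a face $F$, let $\rho_F$ be the permutation which agrees with $\rho$ on
$F$ and fixes all other letters. Given an equivalence class of good triples,
we say that $F$ is {\bf rotatable} if the class is preserved by conjugation by
$\rho_F$.

\begin{lem}\label{basic}
The following changes preserve the equivalence class of a pair:
\begin{itemize}
\item[(i)] passing to any other pair with the same edge words;
\item[(ii)] in a face $F$ containing a leaf, replacing the edges in $F$ by any
letters of $F$ in the same cyclic order under $\rho$, with the corresponding
substitution in the edge words;
\item[(iii)] moving a bigon, in both edge words, to just before another edge.
\end{itemize}
In particular, a face containing a leaf is rotatable.
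\end{lem}

\begin{proof}
(i) Suppose that $A$ is long and that $i\geq1$ in \eqref{gap}. With
$\tau=(x_i\,y')$, the triple $(A\tau,\tau,C^{-1})$ comes both from $(A,C)$ and
from $(A\tau,C\tau)$. In the latter pair $x_i$ has become a $C$-leaf. These
changes and their inverses connect all pairs with the given edge words.

(ii) It is enough to replace an edge $y$ by $x=y\rho$ when $x$ is a leaf. By
(i) we may assume that $A$ is long and $x=yA$. Write $A=\tau\alpha$ with
$\tau=(x\,y)$, and put $\beta=C^{-1}$. In $(\tau,\alpha,\beta)$, conjugate the
last two entries by their product $\tau\rho$, and then all three by
$\rho^{-1}$. We obtain $(\tau',\alpha^\tau,\beta^\tau)$ with
$\tau'=(y\rho^{-1}\ y)$. Here $\alpha^\tau$ and $\beta^\tau$ contain $x$ in
place of $y$. If $y\rho^{-1}$ occurs in $\alpha^\tau$, multiply $\tau'$ into
$\alpha^\tau$. Otherwise $\tau'$ commutes with $\alpha^\tau$, and we multiply
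it into $\beta^\tau$. Either way we get a pair with the required edge words.

(iii) Assume that $A$ is long. Let $z$ be a bigon, $y=zA=zC$, and
$\tau=(z\,y)$. In the triple $(A\tau,\tau,C^{-1})$, the product of the last
two entries is the inverse of $C$ with $z$ deleted. Twisting them replaces $y$
by any other letter $y'\neq z$ of $C$. If $y'$ is an edge, the new triple
comes from the pair in which $z$ stands just before $y'$ in both words.
\end{proof}

\begin{lem}\label{adjacent}
Suppose that $v$ is followed by $q$ in the edge word of $A$, and that $q,v$
lie in distinct faces $F,G$ respectively.
\begin{itemize}
\item[(i)] Some exit joins $F$ to $G$. If $F$ or $G$ is rotatable, they are
linked.
\item[(ii)] If $F$ contains a leaf, then $G$ is rotatable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Delete $q$ from the long cycle. If $A$ is long, we get a triple
$(\tau,\alpha,\beta)$ with $\tau=(q\ qA^{-1})$, which is equivalent to
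$(\alpha,\beta,\tau^\rho)$. If $C$ is long, we get $(\alpha,\beta,\tau)$ with
$\tau=(q\ qC^{-1})$. By \eqref{gap}, in both cases the last entry joins $F$ to
$G$. We show that $\langle\alpha,\beta\rangle$ is primitive for a suitable
pair with the given edge words.

The supports of $\alpha$ and $\beta$ cover $\Omega$, neither contains the
other, and their intersection consists of the $m\geq1$ edges other than $q$.
These edges cut $\alpha$ into $m$ intervals, containing $l_1,\dots,l_m$
further letters. If $\langle\alpha,\beta\rangle$ is imprimitive, then both
supports are unions of blocks, by Lemma \ref{gen}(iv). Their intersection is
then invariant under a non-trivial power of $\alpha$. Hence $(l_i)$ is
invariant under a non-trivial cyclic shift, and
\begin{equation}\label{fourier}
\textstyle\sum_i l_i\zeta^i=0,
\end{equation}
where $\zeta$ is a primitive $m$th root of unity.

Start with $A$ long. The $l_i$ count $A$-leaves, so they are not all zero. If
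\eqref{fourier} holds, at least two of them are non-zero. Choose an interval
which contains an $A$-leaf and is not the one from which $q$ was deleted, and
turn its last $A$-leaf into a $C$-leaf. Now $C$ is long, and $q$ remains in
$\alpha$. One unit has moved from some $l_i$ to a different $l_j$, so
\eqref{fourier} fails. In either case we have an exit. Conjugating by powers
of $\rho$, and of $\rho_F$ or $\rho_G$, gives the second assertion.

(ii) We may assume that $G$ has at least two letters and no leaf. By Lemma
\ref{basic}, we may also assume that $x=q\rho^{-1}$ is a leaf and that $A$ is
long. Delete $q$ from $A$ to get $(\tau,\alpha,\beta)$ with $\tau=(q\,v)$. Put
$\rho_0=\alpha\beta=\tau\rho$ and $\tau'=(x\ v\rho^{-1})$, so that
$(\tau')^{\rho_0}=\tau$. By twisting $(\alpha,\beta)$, our triple is
equivalent to both
$$(\tau',\alpha,\beta)^{\rho_0}\quad\text{and}\quad
(\alpha,\beta,\tau')^{\rho_0^2}.$$
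If $x$ is a $C$-leaf, then $\tau'$ crosses $\supp\alpha$, and the first triple
comes from a pair in which $q\rho_0=v\rho$ is a leaf. If $x$ is an $A$-leaf,
then $\tau'$ crosses $\supp\beta$, and the second comes from a pair in which
$q\rho_0^2=v\rho^2$ is a leaf. So $G$ contains a leaf of an equivalent pair.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}, except for the equivalence
in (ii)]
Take a pair in the given class, and a face $F$ containing a leaf. If $\rho$ is
a cycle, then $F=\supp\rho$. Any bigon can be placed just before an edge in
$F$, so it is linked to $F$ by Lemma \ref{adjacent}.

If $\rho$ is not a cycle, it has another non-trivial orbit. In the edge word
of $A$ with the bigons omitted, some $v\notin F$ is therefore followed by some
$q\in F$. Move all the bigons in front of $v$, and let $G$ be the face of $v$.
By Lemma \ref{adjacent}, $F$ and $G$ are linked and both are rotatable. If
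$F\cup G\neq\Omega$, an edge in $F\cup G$ is next to an edge in a third face
in the edge word of $A$, and Lemma \ref{adjacent}(i) applies again.
\end{proof}

For the rest of the section, $\rho$ is a cycle. A {\bf core} consists of two
cyclic words $A,C$ on the same non-empty set of letters, such that $AC^{-1}$
has only one orbit on that set. We consider cores up to renaming of the
letters. Deleting the leaves and bigons from a pair gives a core, whose number
of letters depends only on $a,b,\Omega,\rho$. By Lemma \ref{basic}, pairs with
the same core are equivalent. We write $\sim$ for the resulting equivalence
relation on cores. Conjugation does not affect cores, so in studying $\sim$ we
may conjugate freely.

Delete a letter $q$ from a core with more than one letter, to obtain words
$A_0,C_0$, and put $\phi=A_0C_0^{-1}$. Write $[y,z]$ for the words obtained by
inserting $q$ just after $y$ in $A_0$ and just after $z$ in $C_0$. For these
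words $AC^{-1}=(q\,y)\phi(q\,z)$. It follows that $\phi$ has exactly two
orbits, and that $[y,z]$ is a core if and only if $y,z$ lie in different
orbits. We write $y+i$ for $y\phi^i$. A {\bf move} replaces $[y,z]$ by
$[z,y]$, or by $[y+i,z+j]$ with $i\equiv j\pmod2$.

\begin{lem}\label{moves}
Cores related by a move are equivalent under $\sim$.
\end{lem}

\begin{proof}
We build a pair with core $[y,z]$ and with $A$ long. Choose a letter $w$ in
the $\phi$-orbit of $z$, and put all the $A$-leaves just after $w$. Put $q$
and the $C$-leaves just after $z$ in $C_0$, in an order to be chosen. Finally
put the bigons just before one letter other than $q$, in both words.

Deleting $q$ from $A$ gives a triple $((q\,y),\alpha,\beta)$. The product
$\rho_0=\alpha\beta$ fixes the bigons, and agrees with $\phi$ on the orbit of
$y$. By \eqref{gap}, its other orbit is that of $z$, with the $A$-leaves
inserted just after $w$, and with $q$ and the $C$-leaves inserted, in reverse
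order, just before $z$. By twisting $(\alpha,\beta)$, the triple is equivalent
up to conjugation to $(\alpha,\beta,(q\rho_0^j\ \,y+j))$ for every integer
$j$. If $q\rho_0^j$ is an $A$-leaf, this triple comes from a pair with $C$
long and with core $[w,y+j]$.

If $q$ precedes the $C$-leaves in $C$, we can take $w=z$ and $j=2$. If $q$
follows them, we can take $w=z-1$ and $j=-1$, or, provided that $z-1\neq z$,
we can take $w=z-2$ and $j=-2$. Thus
$$[y,z]\sim[z,y+2],\qquad [y,z]\sim[z-1,y-1],\qquad
[y,z]\sim[z-2,y-2]\ \text{ if }z-1\neq z.$$
The last two relations give $[y,z]\sim[y-1,z-1]$ if $\phi$ moves $z$. Using
the second to interchange the entries, the same holds if $\phi$ moves $y$, and
it is trivial if $\phi$ fixes both. The second relation now gives
$[y,z]\sim[z,y]$, and the first gives the remaining moves.
\end{proof}

The proof of Proposition \ref{four} is completed by the following lemma.

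\begin{lem}
Any two cores with the same number of letters are connected by moves.
\end{lem}

\begin{proof}
Given a core $\Gamma$ and a letter $u$, {\bf double} $u$ by replacing it with
$u\,p$ in both words. For the doubled words, $\phi$ fixes $u$ and is
transitive on the other letters. We call the cores $[u,z]$ and $[z,u]$ formed
from the doubled words the {\bf extensions} of $\Gamma$ at $u$. Since $u+1=u$,
they are all connected by moves.

First, extensions of $\Gamma$ at different letters are connected. Let
$w=uC\neq u$, and take the extension at $u$ in which $C$ contains
$u\,q\,p\,w$ and $A$ contains $q\,w$. Deleting $p$ from it leaves $\Gamma$
with $w$ doubled to $q\,w$, and $p$ followed $q$ in $C$. So it is also an
extension at $w$. Now go around $C$.

Second, every core with more than one letter is connected to an extension.
Delete any letter $p$, to obtain $A_0,C_0,\phi$. Choose $u$ such that
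$q=uC_0$ lies in the other orbit of $\phi$, and put $y=u-1$, so that $yA_0=q$.
Moves of the letter $p$ lead to one of $[u,q]$ and $[q,y]$. In the first, $A$
contains $u\,p$ and $C$ contains $u\,q\,p$. In the second, $A$ contains
$y\,q\,p$ and $C$ contains $y\,p$. Both are extensions, as one sees by
deleting $q$.

Third, if $\Gamma$ and $\Gamma'$ are related by a move, then their extensions
are connected. Let $A_0,C_0$ be the words from which both are formed, and
choose a letter $u$ in them. Replace $u$ by $u\,p\,q$ in the first word and by
$u\,q\,p$ in the second. Applied to $\Gamma$ and $\Gamma'$, this substitution
gives extensions at $u$. Applied to $A_0,C_0$, it replaces $u$ in its
$\phi$-orbit by the three consecutive letters $p,u,q$. An insertion after $u$
becomes an insertion after $q$ or after $p$, and these are two steps apart.
The parities of all displacements along the orbits are therefore unchanged,
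and the two extensions are connected by moves.

The lemma follows by induction, as there is only one core with one letter.
\end{proof}

\section{The case of two totally ramified points}\label{s:total}

We turn to cases (b) and (c) of Theorem \ref{main}. The case $d=2$ is trivial,
so we assume $d\geq3$. By case (a), we may assume that there are at least two
$d$-cycles. We first show how to make two transpositions equal. Note that the
labels of two equal adjacent entries can be interchanged by a braid which
fixes the tuple. The first lemma concerns covers of genus $1$ with two special
fibers and is well known (compare \cite{wa}).

\begin{lem}\label{euclid}
Suppose that two transpositions and a $d$-cycle, in some order, have product a
$d$-cycle $\kappa$. Then the triple is equivalent to $(t,t,\kappa)$ for some
transposition $t$. If it generates $S_d$, we can take $t=(x\ x\kappa)$ for any
letter $x$.
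\end{lem}

\begin{proof}
Order the triple as $(\tau_1,\tau_2,\gamma)$, and identify $X$ with $\ZZ/d$ so
that $\kappa$ adds $1$. By twisting the whole triple, assume that
$\tau_1=(0\ j)$ with $0<j<d$. The orbits of $\tau_2\gamma=\tau_1\kappa$ are
$\{1,\dots,j\}$ and $\{j+1,\dots,d\}$, and $\tau_2$ joins them. Twisting
$(\tau_2,\gamma)$ advances each letter of $\tau_2$ along its orbit, so we can
arrange that $\tau_2=(0\ l)$ with $1\leq l\leq\gcd(j,d)$. If $l<j$, move
$\tau_2$ unchanged to the front and repeat. We end with $\tau_1=\tau_2=(0\ j)$
and $j\mid d$. The residue classes modulo $j$ are blocks, so $j=1$ if the
group is $S_d$.
\end{proof}

\begin{lem}\label{equal}
Any tuple consisting of two transpositions and two $d$-cycles is equivalent to
one in which the transpositions are adjacent and equal.
\end{lem}

\begin{proof}
Order the tuple as $(\delta,\tau_1,\tau_2,\gamma)$. If
$\kappa=\tau_1\tau_2\gamma$ is a $d$-cycle, apply Lemma \ref{euclid}.
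Otherwise $\kappa$ has three orbits $K_i$, of sizes $k_i$. We number them so
that $\tau_1=(u_1\,u_2)$ with $u_i\in K_i$. Then $\tau_2$ joins $K_1\cup K_2$
to $K_3$, and after twisting $(\tau_2,\gamma)$ we have $\tau_2=(u_1\,u_3)$
with $u_3\in K_3$. Put $c=\tau_1\tau_2=(u_1\,u_2\,u_3)$. We claim that by
braiding the last three entries we can replace $c$ with $c^{-1}$.

Twisting $(\tau_2,\gamma)$ exactly $k_2$ times replaces $\tau_2$ by
$(u_2\ u_3\kappa^{k_2})$. This reverses the orientation of the $3$-cycle, and
advances its letter in $K_3$ by $k_2$ steps. Two further operations preserve
the orientation. Twisting all three entries advances all three letters by one
step. Twisting $(\tau_2,\gamma)$ exactly $k_1+k_2$ times advances the letter
in $K_3$ by $d$ steps and fixes the other two. Braiding $\tau_1$ with $\tau_2$
brings any of the three transpositions on these letters to the front, so the
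last operation is also available for $K_1$ and $K_2$. It thus suffices to find
an integer $j$ with
$$j\equiv0\bmod\gcd(k_1,d),\qquad j\equiv0\bmod\gcd(k_2,d),\qquad
j\equiv-k_2\bmod\gcd(k_3,d).$$
Since $k_1+k_2+k_3=d$, a common divisor of any two of these moduli divides
$k_2$. The congruences are therefore compatible, which proves the claim.

One of $\delta c$ and $\delta c^{-1}$ is a $d$-cycle, so we can apply Lemma
\ref{euclid} to the first three entries.
\end{proof}

\begin{lem}\label{schur}
Let $H\subseteq\Sym(\ZZ/d)$ be a group containing the translations, and let
$t$ be a transposition with $\langle H,t\rangle=S_d$. Then $t$ is conjugate
under $H$ to $(0\ j)$ for some $j$ prime to $d$.
\end{lem}

\begin{proof}
We may assume that $t=(0\ l)$. Let $S$ be the orbit of $l$ under the
stabilizer $H_0$ of $0$. By theorems of Schur \cite[Thms.\ 24.1 and 23.9]{wi},
the indicator functions of the $H_0$-orbits span a Schur ring
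$\cA\subseteq\QQ[\ZZ/d]$, and multiplication by a unit of $\ZZ/d$ permutes
these orbits. The elements of $\cA$ invariant under all units form a rational
Schur ring $\cA^\circ$. It contains the indicator function of the union
$S^\circ$ of the unit multiples of $S$. Muzychuk's theorem
\cite[Main Thm.]{muz} (see also \cite[Thm.\ 5.1]{kk}) states that a rational
Schur ring over $\ZZ/d$ is spanned by indicator functions of subgroups.

Suppose that $S$ contains no unit. Then $1\notin S^\circ$, so the indicator
function of $S^\circ$ is a combination of those of proper subgroups belonging
to $\cA^\circ$. In particular, $l$ lies in a proper subgroup which is
invariant under $H_0$. The cosets of this subgroup are blocks for $H$, and are
preserved by $t$. This is a contradiction.
\end{proof}

\begin{cor}\label{class}
Let $U$ be a tuple containing a $d$-cycle. Then all tuples $(t,t,U)$ which
generate $S_d$, with $t$ a transposition, are equivalent.
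\end{cor}

\begin{proof}
By (B3) and Lemma \ref{schur}, we may assume that $t$ and the $d$-cycle
already generate $S_d$, and move $(t,t)$ next to the $d$-cycle. Now apply
Lemma \ref{euclid}.
\end{proof}

We denote this equivalence class by $[U]$. We next compare the different ways
of writing a permutation in terms of two $d$-cycles.

\begin{lem}\label{words}
Fix $\pi\in\Sym(X)$, with $|X|=d\geq2$, and a letter $u$. Let $\cS$ be the set
of $d$-cycles $\gamma$ such that $\gamma^{-1}\pi$ has one orbit if $\pi$ is
even, and two orbits if $\pi$ is odd.
\begin{itemize}
\item[(i)] If $\pi$ is even, write $\gamma$ as a word beginning with $u$. Any
two elements of $\cS$ are connected within $\cS$ by the operations of moving
one letter other than $u$, and of reversing three consecutive letters other
than $u$.
\item[(ii)] If $\pi$ is odd, any two elements of $\cS$ are connected by steps
$\gamma\mapsto\gamma'$ for which there are transpositions $\tau,\tau'$ such
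that $\gamma\tau=\gamma'\tau'$ and $(\gamma\tau)^{-1}\pi$ is a $d$-cycle.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=2$ being trivial. Put $w=u\pi$. For
$v\notin\{u,w\}$, let $\cS_v$ consist of those $\gamma\in\cS$ with
$u\gamma=v$. The permutation $\pi_1=(u\,v)\pi(v\,w)$ fixes $v$ and has the
same parity as $\pi$. If $\gamma_1$ is a cycle with support $X\setminus\{v\}$
and $\gamma=(u\,v)\gamma_1$, then
$\gamma^{-1}\pi=\gamma_1^{-1}\pi_1(v\,w)$. Hence deleting $v$ identifies
$\cS_v$ with the set defined by $\pi_1$ on $X\setminus\{v\}$. The operations
in (i) and (ii) lift under this identification, so each $\cS_v$ is connected.

For (ii), fix such a $v$, and let $\gamma\in\cS$. The arcs $(u,v]$ and $(v,u]$
of $\gamma$ partition $X$, so we can choose a letter in each, the two lying in
different orbits of $\gamma^{-1}\pi$. Let $\tau$ exchange them. Then
$(\gamma\tau)^{-1}\pi$ is a $d$-cycle, and $u,v$ lie in different orbits of
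$\gamma\tau$. With $\tau'=(u\gamma\tau\ \,v)$ we get
$\gamma\tau\tau'\in\cS_v$.

For (i), the $\cS_v$ cover $\cS$. Let $v,v'\notin\{u,w\}$ be distinct, with
$v'\neq v\pi$. Since $u\pi_1$ is $v\pi$ or $w$, it differs from $v'$. Applying
the identification above twice, and using (E2), we find $\gamma\in\cS$
beginning with $u\,v\,v'$; for $d=3$ this is immediate. Put
$\delta=\gamma^{-1}\pi$, so that $v\delta=w$. Moving $v$ to just before $w$
replaces $\gamma$ by $\gamma(v\,v')(v\,w)$, and $\delta$ by
$(v\,w)(v\,v')\delta$. The latter is a $d$-cycle, because $(v\,v')\delta$ has
$v$ and $v'$ in different orbits and sends $v'$ to $w$. So $\cS_v$ is
connected to $\cS_{v'}$.

By symmetry, $\cS_v$ and $\cS_{v'}$ are connected unless $\pi$ exchanges $v$
and $v'$. This proves (i), except when $X\setminus\{u,w\}=\{v,v'\}$ and $\pi$
exchanges these two letters. As $\pi$ is even, we then have $d=4$ and
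$\pi=(u\,w)(v\,v')$. The cycles $(u\,v\,w\,v')\in\cS_v$ and
$(u\,v'\,w\,v)\in\cS_{v'}$ differ by a reversal.
\end{proof}

Both remaining cases use the following observation about a tuple
$(\sigma_1,\dots,\sigma_k,\tau,\dots)$. Move $\tau$ to just after $\sigma_i$,
leaving the entries it passes unchanged, twist it once with $\sigma_i$, and
move it back in the same way. Only $\sigma_i$ and $\tau$ are changed.
\begin{itemize}
\item[$(**)$] For a suitable initial value of the transposition $\tau$, this
conjugates $\sigma_i$ by any prescribed transposition.
\end{itemize}

\begin{proof}[Proof of irreducibility in case (c)]
Consider a triple $(\gamma,\tau,\delta)$ with product $\pi$, where
$\gamma,\delta$ are $d$-cycles. As $d$ is prime, the two orbits of
$\tau\delta=\gamma^{-1}\pi$ have coprime sizes. Twisting $(\tau,\delta)$
therefore replaces $\tau$ by any transposition joining them. The same holds
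for $(\gamma,\tau)$. By Lemma \ref{words}(ii), all such triples with product
$\pi$ are equivalent.

Now write a Hurwitz factorization as
$(\sigma_1,\dots,\sigma_k,\tau,\gamma,\delta)$. By (E2) and what we have just
proved, braiding the last three entries makes $\tau$ any transposition we
like. By $(**)$, we can then make the $\sigma_i$ any prescribed cycles of the
given lengths. Once they are fixed, the last three entries are determined up
to equivalence.
\end{proof}

\begin{proof}[Proof of irreducibility in case (b)]
By Lemma \ref{equal}, every Hurwitz factorization generating $S_d$ lies in a
class $[\sigma_1,\dots,\sigma_k,\gamma,\delta]$, where $\gamma,\delta$ are
$d$-cycles. This class is represented by
$(\sigma_1,\dots,\sigma_k,t,t,\gamma,\delta)$ with $t=(x\ x\gamma)$, for any
letter $x$.

Suppose first that no $\sigma_i$ is a $d$-cycle. Contract $(t,\gamma)$ to a
$(d-1)$-cycle. The contracted tuple generates $S_d$ and falls under case (a).
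By (B2), we may thus assume that two given tuples have the same contraction.
Any two factorizations of a $(d-1)$-cycle as a transposition times a $d$-cycle
differ by twisting, so the tuples are equivalent.

Suppose now that $\sigma_1$ is a $d$-cycle. For any transposition $s=(x\,y)$,
the transposition $t=(x\ x\gamma)$ joins the two orbits of $s\gamma$. By Lemma
\ref{euclid}, the triple $(t,t,\gamma)$ is equivalent to $(s,t,ts\gamma)$. We
can therefore apply $(**)$, and afterwards apply Lemma \ref{equal} to the last
four entries. Repeating this, we can make the $\sigma_i$ any prescribed cycles
of the given lengths.

We prescribe them so that they preserve no system of two blocks. This is
automatic if $d$ is odd. If $d$ is even, then $k\geq2$ by parity, and
$\sigma_1$ preserves exactly one such system. If $\sigma_2$ is a
transposition, let it join the two blocks. Otherwise let it contain three
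consecutive letters of which the first two lie in one block and the third in
the other.

With the $\sigma_i$ fixed, so is $\pi=\gamma\delta$. It remains to show that
the class $[\sigma_1,\dots,\sigma_k,\gamma,\delta]$ is unchanged when an
operation of Lemma \ref{words}(i) replaces $\gamma,\delta$ by
$\gamma',\delta'$. We can write $\gamma'=\gamma\tau_1\tau_2$ with
transpositions $\tau_i$. If a letter $v$ is moved, we take
$\tau_1=(v\ v\gamma)$. For a reversal, we take $\tau_2$ of the form
$(v\ v\gamma^2)$ and $\tau_1=\tau_2^\gamma$. The tuple
$$(\sigma_1,\dots,\sigma_k,\gamma,\tau_1,\tau_2,\delta')$$
generates $S_d$. In the first case this follows from Lemma \ref{gen}(i). In
the second, any non-trivial system of blocks for $\gamma$ and $\tau_2$ has two
blocks, and we have excluded this. Applying Lemma \ref{euclid} to
$(\tau_1,\tau_2,\delta')$, whose product is $\delta$, shows that the tuple
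lies in $[\sigma_1,\dots,\sigma_k,\gamma,\delta]$. Applying it to
$(\gamma,\tau_1,\tau_2)$ shows that the tuple lies in
$[\sigma_1,\dots,\sigma_k,\gamma',\delta']$.
\end{proof}

\section{Loose ends}\label{s:loose}

We still have to prove non-emptiness in Theorem \ref{main}, and Corollary
\ref{whole}. Both use the following count.

\begin{lem}\label{count}
An imprimitive pure-cycle cover of genus $g$ has at most $2g$ simple branch
points.
\end{lem}

\begin{proof}
Factor the cover as $D\to D'\to\PP^1$, where the first map has degree $m$ with
$1<m<d$. The second map has at least two ramification points, and by Lemma
\ref{gen}(iv) the first is totally ramified over each of them. Each of the $s$
simple branch points gives a further ramification point of $D\to D'$. The
Riemann--Hurwitz formula gives $2g-2\geq-2m+2(m-1)+s$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We show that a primitive cover exists whenever $e_1=2$. If $d=2$ or $g=0$,
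this follows from (E1) and Lemma \ref{count}. Otherwise, let $e$ be the
largest of $e_2,\dots,e_r$. If $e<d$, replace the two indices $2,e$ by the
single index $e+1$. If $e=d$, replace them by $d-1$, which lowers the genus by
one. By (E1) there is a Hurwitz factorization for the new data. Write the new
cycle as a transposition times an $e$-cycle. The resulting tuple generates
$S_d$, by parts (i) and (iii) of Lemma \ref{gen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{whole}]
By Theorem \ref{main}, the space is reducible exactly when it has an
imprimitive component. By \cite[Thm.\ 1.2]{ckt2}, such a component exists if
and only if $d$ has a divisor $m$ as in the statement. If $g\geq1$ and there
are at least $2g+1$ simple branch points, then hypothesis (b) holds after
reordering, and every cover is primitive by Lemma \ref{count}. Finally, take
$d$ composite and $\vec e=(2,\dots,2,d,d)$ with $2g$ entries equal to $2$.
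Every divisor $m$ with $1<m<d$ satisfies the numerical condition, so this
space is reducible.
\end{proof}

We close with the case which our methods do not reach.

\begin{ques}
Suppose that $d$ is composite, that exactly one $e_i$ is equal to $2$, and
that at least two are equal to $d$. Is $\cH^{\rm prim}(d,r,g,\vec e)$
irreducible?
\end{ques}

The proof of case (c) uses the primality of $d$ in only one place. When a
transposition splits a $d$-cycle into orbits of sizes $j$ and $d-j$, the
transpositions joining these orbits fall into $\gcd(j,d)$ classes under
twisting. With no second transposition available, we do not know how to pass
from one class to another.

\end{document}
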